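\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the bent components of arbitrary APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on $\F_2^n$, $n$ even, has at most $2^n-2^{n/2}$ bent components. Pott, Pasalic, Muratovi\'c-Ribi\'c and Bajri\'c asked whether an APN function can reach this bound, and Carlet asked whether the Boolean function $\gamma_F$ that records the differences of an APN function $F$ can have a nonzero linear structure. Both questions had been answered only for special classes, such as plateaued functions. In this paper, we answer both in the negative for all APN functions in dimension $n\geq 3$. We show that the set of pairwise sums of a binary Sidon set with more than four elements has no period, and that the non-bent components of a function with many bent components form a Reed--Muller codeword. Together, these results imply that every APN function in even dimension $n\geq 4$ has at most $2^n-2^{n/2+1}+2$ bent components. This bound is attained for $n=4$, and it follows from a stronger bound that depends only on the CCZ-class of the function.
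\end{abstract}

\section{Introduction and Notations}

The nonlinear layer of a block cipher is usually built from vectorial Boolean functions. How well such a function withstands differential cryptanalysis~\cite{BS91} depends on the number of solutions of its derivative equations, and the best possible behavior is the following~\cite{NK93}.

\begin{definition}[APN function]
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN) if for all $a,y\in\F_2^n$ with $a\neq0$, the equation $F(x)+F(x+a)=y$ has at most two solutions.
\end{definition}

Much of what is known about the Walsh transform of APN functions assumes that the function is quadratic or plateaued. Our main results make no such assumption.

We fix some notation; background can be found in~\cite{CarletBook}. The dot product is written $\langle\cdot,\cdot\rangle$. The \emph{components} of $F\colon\F_2^n\to\F_2^k$ are the Boolean functions $F_b(x)=\langle b,F(x)\rangle$ with $b\in\F_2^k$.

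\begin{definition}[Walsh transform and bent components]
The \emph{Walsh transform} of $F\colon\F_2^n\to\F_2^k$ is
\[
W_F(b,a)=\sum_{x\in\F_2^n}(-1)^{F_b(x)+\langle a,x\rangle}.
\]
The component $F_b$ is \emph{bent} if $|W_F(b,a)|=2^{n/2}$ for all $a$. We set
\[
S_F=\{b\in\F_2^k\colon F_b\text{ is not bent}\}.
\]
\end{definition}

Note that $0\in S_F$, and that bent components exist only for even $n$. We call $F$ \emph{plateaued} if for each $b$, the nonzero values $W_F(b,a)$ all have the same absolute value. This holds for every quadratic function. Nyberg~\cite{Nyberg91} showed that $S_F=\{0\}$ is impossible for $k>n/2$, and her bound has the following consequence.

\begin{theorem}[\cite{PPMB18,ZPKLL20}]\label{thm:mnbc}
Let $n=2m$, $k\geq m$ and $F\colon\F_2^n\to\F_2^k$. Then $|S_F|\geq2^{k-m}$. If equality holds, then $S_F$ is a subspace of $\F_2^k$.
\end{theorem}

In the case of equality, $F$ has the maximum number of bent components and is called an \emph{MNBC function}. Pott, Pasalic, Muratovi\'c-Ribi\'c and Bajri\'c~\cite{PPMB18} asked whether an APN function can be an MNBC function. Mesnager, Zhang, Tang and Zhou~\cite{MZTZ19} proved that a plateaued APN function with $n\geq4$ cannot. More is now known in the plateaued case: the number of bent components is congruent to $2$ modulo $4$~\cite{KP24}, it is at most $2^n-\frac{11}{8}2^{n/2}$ for $n\geq6$~\cite{BGKV25}, and the indicator function of the set of bent components has algebraic degree $n/2$~\cite{CT26}. All of these results use that the Walsh values of a plateaued function are zero or powers of two up to sign. For arbitrary APN functions, to our knowledge, no improvement of Theorem~\ref{thm:mnbc} was known.

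A second question concerns the following function, introduced by Carlet, Charpin and Zinoviev~\cite{CCZ98}.

\begin{definition}[The function $\gamma_F$]
For $F\colon\F_2^n\to\F_2^n$, set $\gamma_F(a,y)=1$ if $a\neq0$ and $F(x)+F(x+a)=y$ has a solution, and $\gamma_F(a,y)=0$ otherwise. A vector $w\in\F_2^{2n}$ is a \emph{linear structure} of $\gamma_F$ if $g\mapsto\gamma_F(g)+\gamma_F(g+w)$ is constant modulo $2$.
\end{definition}

Carlet~\cite{Carlet21} asked whether $\gamma_F$ can have a nonzero linear structure when $F$ is APN. He related this question to the bent components of $F$ and settled it for two classes of functions. Mihaila and Thornburgh~\cite{MT25} settled it for plateaued APN functions.

\subsection{Our contributions and structure of the paper}

We answer both questions for all APN functions.

In Section~\ref{s:periods}, we study subsets of $\F_2^t$ whose pairwise sums are invariant under a translation. A double counting argument shows that a Sidon set with this property has at most four elements (Theorem~\ref{thm:sidon}). It follows that $\gamma_F$ has no nonzero linear structure if $F$ is APN and $n\geq3$ (Theorem~\ref{thm:gamma}), and that no APN function with $n\geq4$ is an MNBC function (Corollary~\ref{cor:notmnbc}).

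In Section~\ref{s:rm}, we consider arbitrary functions for which $|S_F|$ is less than twice the bound of Theorem~\ref{thm:mnbc}. We prove that $S_F$ is then the support of a Boolean function of degree at most $n/2$ (Theorem~\ref{thm:rm}). This restricts $|S_F|$ to a short list of values (Corollary~\ref{cor:gap}).

In Section~\ref{s:combine}, we bring the two results together. We bound the number of Walsh values of an APN function that equal $\pm2^{n/2}$, and deduce that there are at most $2^n-2^{n/2+1}+2$ bent components (Theorem~\ref{thm:main}). Section~\ref{s:open} collects some questions that remain open.

\section{Periods of Sumsets in Relation to Bent Components}\label{s:periods}

In this section, $D$ is a subset of $\F_2^t$ with $v=|D|\geq2$. Let $r_D(g)$ be the number of $2$-element subsets of $D$ with sum $g$, so that $r_D(0)=0$. The set $D$ is a \emph{Sidon set} if $r_D(g)\leq1$ for all $g$, or equivalently, if no four distinct elements of $D$ have sum zero. We write
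\[
\widehat D(u)=\sum_{d\in D}(-1)^{\langle u,d\rangle},\qquad
\widehat{r_D}(u)=\sum_{g\in\F_2^t}r_D(g)(-1)^{\langle u,g\rangle}.
\]
Expanding the square gives
\begin{equation}\label{eq:square}
\widehat D(u)^2=v+2\,\widehat{r_D}(u).
\end{equation}

The example to keep in mind is the graph $\G_F=\{(x,F(x))\colon x\in\F_2^n\}$ of a function $F$, for which $\widehat{\G_F}(a,b)=W_F(b,a)$. A function $F\colon\F_2^n\to\F_2^n$ is APN exactly when $\G_F$ is a Sidon set, and in that case $\gamma_F=r_{\G_F}$.

\begin{definition}
A nonzero vector $w\in\F_2^t$ is a \emph{period} of $r_D$ if $r_D(g+w)=r_D(g)$ for all $g\in\F_2^t$.
\end{definition}

Periods can be read off from $\widehat D$. For graphs of APN functions, the equivalence of (i) and (ii) below is essentially the connection between linear structures and bent components found by Carlet~\cite{Carlet21}.

\begin{lemma}\label{lem:period}
For nonzero $w\in\F_2^t$, the following are equivalent.
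\begin{enumerate}[(i)]
\item $w$ is a period of $r_D$.
\item $\widehat D(u)^2=v$ for all $u$ with $\langle u,w\rangle=1$.
\item $\widehat D(u)^2\geq v$ for all $u$ with $\langle u,w\rangle=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier transform of $g\mapsto r_D(g)-r_D(g+w)$ at $u$ is $2\,\widehat{r_D}(u)$ if $\langle u,w\rangle=1$, and $0$ otherwise. By~\eqref{eq:square}, (i) and (ii) are thus equivalent. Clearly (ii) implies (iii). By Fourier inversion,
\[
\sum_{\langle u,w\rangle=1}\widehat{r_D}(u)=2^{t-1}\bigl(r_D(0)-r_D(w)\bigr)\leq0.
\]
If (iii) holds, then every term on the left is nonnegative by~\eqref{eq:square}. So every term vanishes, which is (ii).
\end{proof}

For $d\in D$ and $g\in\F_2^t$, let $\nu_g(d)$ be the number of $4$-element subsets of $D$ that contain $d$ and have sum $g$. The next proposition is the main tool of this section. We count a set of configurations in two ways, first with weight one and then with weights in $\F_2^t$. The second count is close in spirit to the argument by which Brouwer and Tolhuizen~\cite{BT93} ruled out linear codes with the parameters of the Preparata codes.

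\begin{proposition}\label{prop:count}
Let $w$ be a period of $r_D$, and let $s$ be the sum of all elements of $D$. Then for every $d\in D$,
\begin{enumerate}[(i)]
\item $3\nu_w(d)=3\nu_0(d)+v-1$, and
\item $\nu_w(d)\,w=s+v\,d$ in $\F_2^t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $d\in D$. For $g\in\{0,w\}$, let $\mathcal P_g$ be the set of pairs $(d',P)$, where $d'\in D\setminus\{d\}$ and $P$ is a $2$-element subset of $D$ with sum $d+d'+g$. Each $d'$ occurs in $r_D(d+d'+g)$ pairs of $\mathcal P_g$. Since $w$ is a period, this number is the same for $g=0$ and $g=w$. Hence
\begin{equation}\label{eq:two}
|\mathcal P_w|=|\mathcal P_0|,\qquad
\sum_{(d',P)\in\mathcal P_w}(d+d')=\sum_{(d',P)\in\mathcal P_0}(d+d').
\end{equation}

Call $(d',P)\in\mathcal P_g$ \emph{degenerate} if $P$ meets $\{d,d'\}$. In that case, $P=\{d,d'+g\}$ or $P=\{d',d+g\}$. For $g=w$, this would give two elements of $D$ with sum $w$, which is impossible because $r_D(w)=r_D(0)=0$. For $g=0$, it means $P=\{d,d'\}$. So $\mathcal P_w$ has no degenerate pairs, and $\mathcal P_0$ has exactly $v-1$ of them. Their contribution to the last sum in~\eqref{eq:two} is
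\[
\sum_{d'\in D\setminus\{d\}}(d+d')=\sum_{d'\in D}(d+d')=v\,d+s.
\]

If $(d',P)\in\mathcal P_g$ is not degenerate, then $\{d,d'\}\cup P$ is a $4$-element subset of $D$ with sum $g$. Each such subset $\{d,d_1,d_2,d_3\}$ arises from exactly three pairs, one for each choice of $d'$. The combined contribution of these three pairs to the corresponding sum in~\eqref{eq:two} is
\[
(d+d_1)+(d+d_2)+(d+d_3)=d+d_1+d_2+d_3=g.
\]
The two equations in~\eqref{eq:two} now become (i) and (ii).
\end{proof}

\begin{theorem}\label{thm:sidon}
Let $D\subseteq\F_2^t$ be a Sidon set with at least two elements. If $r_D$ has a period, then $|D|=4$.
\end{theorem}
\begin{proof}
Let $w$ be a period and let $s$ be the sum of the elements of $D$. Since $D$ is a Sidon set, $\nu_0(d)=0$ for all $d\in D$, so $3\nu_w(d)=v-1$ by Proposition~\ref{prop:count}(i). If $v$ is odd, then $\nu_w(d)$ is even, and Proposition~\ref{prop:count}(ii) gives $d=s$ for every $d\in D$. This contradicts $v\geq2$. So $v$ is even, $\nu_w(d)$ is odd, and Proposition~\ref{prop:count}(ii) gives $s=w$.

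By Lemma~\ref{lem:period}, there is a positive integer $\lambda$ with $\lambda^2=v$ and $\widehat D(u)=\pm\lambda$ whenever $\langle u,w\rangle=1$. As $v$ is an even square, it is divisible by $4$. Take $u$ with $\langle u,w\rangle=1$, and let $\ell$ be the number of $d\in D$ with $\langle u,d\rangle=1$. Then $\ell$ is odd because $\langle u,s\rangle=1$. From $\widehat D(u)=v-2\ell$, we obtain $\lambda\equiv2\pmod4$.

Now fix $d\in D$. We have $d+w\notin D$ since $r_D(w)=0$. With $1_D$ denoting the indicator function of $D$, Fourier inversion yields
\[
\sum_{\langle u,w\rangle=1}\widehat D(u)(-1)^{\langle u,d\rangle}=2^{t-1}\bigl(1_D(d)-1_D(d+w)\bigr)=2^{t-1}.
\]
Every term on the left equals $\pm\lambda$, so $\lambda$ divides $2^{t-1}$. Therefore $\lambda=2$ and $v=4$.
\end{proof}

\begin{example}\label{ex:four}
The exception does occur. If $e_1,e_2,e_3$ are linearly independent and $D=\{0,e_1,e_2,e_3\}$, then $e_1+e_2+e_3$ is a period of $r_D$. The graph of the APN function $F(x_1,x_2)=(x_1x_2,0)$ on $\F_2^2$ is a set of this form, and $F$ is an MNBC function.
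\end{example}

\subsection{Consequences for APN Functions}

We can now answer Carlet's question.

\begin{theorem}\label{thm:gamma}
Let $n\geq3$ and let $F\colon\F_2^n\to\F_2^n$ be an APN function. Then $\gamma_F$ has no nonzero linear structure.
\end{theorem}
\begin{proof}
Suppose that $w\neq0$ is a linear structure. The function $\gamma_F=r_{\G_F}$ has weight $\binom{2^n}{2}\neq2^{2n-1}$, so $\gamma_F(g)+\gamma_F(g+w)$ cannot equal $1$ for all $g$. Hence $w$ is a period of $r_{\G_F}$. This contradicts Theorem~\ref{thm:sidon}, because $|\G_F|=2^n>4$.
\end{proof}

Proposition~\ref{prop:count} also gives information on functions that are not APN. Following~\cite{LMPPRS20}, a \emph{vanishing flat} of $F$ is a $2$-dimensional affine subspace of $\F_2^n$ on which the values of $F$ sum to zero. These flats correspond to the $4$-element subsets of $\G_F$ with sum zero, and APN functions have none.

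\begin{theorem}\label{thm:flats}
Let $n\geq4$ be even and $F\colon\F_2^n\to\F_2^k$. If $S_F$ does not span $\F_2^k$, then every $x\in\F_2^n$ lies in an odd number of vanishing flats of $F$.
\end{theorem}
\begin{proof}
There is a nonzero $y\in\F_2^k$ such that $F_b$ is bent whenever $\langle b,y\rangle=1$. By Lemma~\ref{lem:period}, the vector $w=(0,y)$ is a period of $r_{\G_F}$. Let $d=(x,F(x))$. Since $|\G_F|$ is even, Proposition~\ref{prop:count}(ii) gives
\[
\nu_w(d)\,y=\sum_{z\in\F_2^n}F(z).
\]
Choose $b$ with $\langle b,y\rangle=1$ and take the dot product with $b$. This shows that $\nu_w(d)$ has the same parity as the weight of the bent function $F_b$. That weight is $2^{n-1}\pm2^{n/2-1}$, which is even for $n\geq4$. So $\nu_w(d)$ is even, and $\nu_0(d)$ is odd by Proposition~\ref{prop:count}(i).
\end{proof}

This answers the question raised in~\cite{PPMB18}.

\begin{corollary}\label{cor:notmnbc}
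Let $n\geq4$ be even and let $F\colon\F_2^n\to\F_2^n$ be an MNBC function. Then $F$ has at least $2^{n-2}$ vanishing flats. In particular, $F$ is not APN.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:mnbc}, $S_F$ is a proper subspace of $\F_2^n$. By Theorem~\ref{thm:flats}, the vanishing flats cover all $2^n$ points, and each of them has four points.
\end{proof}

\section{Reed--Muller Codewords Associated to Functions with Many Bent Components}\label{s:rm}

For a quadratic or plateaued function, B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya~\cite{BGKV25} showed that $S_F\setminus\{0\}$ meets every subspace of dimension at least $n/2+1$ in an odd number of points. Equivalently, the indicator function of $S_F$ has algebraic degree at most $n/2$. Their proof needs the Walsh values of the non-bent components to be divisible by $2^{n/2+1}$. In this section, we show that this divisibility, and with it their conclusion, holds for every function with sufficiently many bent components.

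\subsection{General sets}

We will use the classical fact that a nonzero Boolean function of degree at most $j$ in $t\geq j$ variables has weight at least $2^{t-j}$~\cite[Chapter 13]{MS77}. We also need a standard link between divisibility and algebraic degree (see~\cite{CarletBook} for results of this kind), whose short proof we recall.

\begin{lemma}\label{lem:degree}
Let $D\subseteq\F_2^t$, and assume that $2^j$ divides $\widehat D(u)$ for all $u\in\F_2^t$. Then the Boolean function $u\mapsto 2^{-j}\widehat D(u)\bmod2$ has degree at most $j$.
\end{lemma}
\begin{proof}
View the coordinates $u_i$ as integers in $\{0,1\}$. Then $(-1)^{\langle u,d\rangle}=\prod_{i\colon d_i=1}(1-2u_i)$, and so
\[
2^{-j}\widehat D(u)=\sum_{I\subseteq\{1,\dots,t\}}2^{-j}(-2)^{|I|}c_I\prod_{i\in I}u_i
\]
with integers $c_I$. This multilinear polynomial takes integer values on $\{0,1\}^t$, so its coefficients are integers by M\"obius inversion. The coefficients with $|I|>j$ are even.
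\end{proof}

For a set $D\subseteq\F_2^t$ with $|D|=4^m$, we define
\[
E(D)=\{u\in\F_2^t\colon\widehat D(u)\text{ is not an odd multiple of }2^m\}.
\]
If $m\geq1$, then $0\in E(D)$.

\begin{proposition}\label{prop:E}
Let $m\geq2$ and $D\subseteq\F_2^t$ with $|D|=4^m$. If $|E(D)|<2^{t-m+1}$, then all values $\widehat D(u)$ are divisible by $2^m$, and the indicator function of $E(D)$ has degree at most $m$.
\end{proposition}
\begin{proof}
Let $2^j$ be the largest power of two that divides all values $\widehat D(u)$. Since $E(D)\neq\F_2^t$, we have $j\leq m$. The Boolean function $f(u)=2^{-j}\widehat D(u)\bmod2$ is nonzero, and it has degree at most $j$ by Lemma~\ref{lem:degree}.

If $j<m$, then $f$ vanishes outside $E(D)$, so $|E(D)|\geq2^{t-j}\geq2^{t-m+1}$. This contradicts the assumption. Thus $j=m$, and $1+f$ is the indicator function of $E(D)$.
\end{proof}

Boolean functions of weight less than twice the minimum were classified by Kasami and Tokura; see also~\cite[Chapter 15]{MS77}.

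\begin{theorem}[\cite{KT70}]\label{thm:KT}
Let $2\leq m\leq t$, and let $f$ be a nonzero Boolean function in $t$ variables of degree at most $m$ and weight less than $2^{t-m+1}$. Then an invertible affine change of variables transforms $f$ into one of the following:
\begin{enumerate}[(i)]
\item $z_1\cdots z_{m-\mu}\,(z_{m-\mu+1}\cdots z_m+z_{m+1}\cdots z_{m+\mu})$, where $3\leq\mu\leq\min(m,t-m)$,
\item $z_1\cdots z_{m-2}\,(z_{m-1}z_m+z_{m+1}z_{m+2}+\dots+z_{m+2\mu-3}z_{m+2\mu-2})$, where $2\leq2\mu\leq t-m+2$.
\end{enumerate}
In both cases, $f$ has weight $2^{t-m+1}-2^{t-m+1-\mu}$.
\end{theorem}

\subsection{The case of graphs of functions}

When $D$ is the graph of a function with many bent components, the set $E(D)$ is determined by $S_F$.

\begin{theorem}\label{thm:rm}
Let $n=2m\geq4$, $k\geq m$ and $F\colon\F_2^n\to\F_2^k$. If $|S_F|<2^{k-m+1}$, then the indicator function of $S_F$ has degree at most $m$, and $2^{m+1}$ divides $W_F(b,a)$ for all $b\in S_F$ and $a\in\F_2^n$.
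\end{theorem}
\begin{proof}
Let $e(a,b)$ be the indicator function of $E(\G_F)\subseteq\F_2^n\times\F_2^k$. It vanishes outside $\F_2^n\times S_F$, a set with fewer than $2^{n+k-m+1}$ elements. By Proposition~\ref{prop:E}, all Walsh values of $F$ are divisible by $2^m$, and $e$ has degree at most $m$.

For $c\in\F_2^n$, the derivative $e(a,b)+e(a+c,b)$ has degree at most $m-1$, and it also vanishes outside $\F_2^n\times S_F$. If it were nonzero, its weight would be at least $2^{n+k-m+1}$. So it is zero for every $c$, which means that $e(a,b)$ depends only on $b$.

If $e(a,b)=0$ for all $a$, then every $W_F(b,a)$ is an odd multiple of $2^m$. Parseval's identity $\sum_aW_F(b,a)^2=2^{2n}$ then forces $|W_F(b,a)|=2^m$ for all $a$, so $b\notin S_F$. Hence $e(a,b)=1$ exactly when $b\in S_F$, and both claims follow.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $n=2m\geq4$, $k\geq m$ and $F\colon\F_2^n\to\F_2^k$. Then either $|S_F|\geq2^{k-m+1}$, or
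\[
|S_F|=2^{k-m+1}-2^{k-m+1-\mu}
\]
for some integer $\mu\geq1$. In particular, if $F$ is not an MNBC function, then $|S_F|\geq\frac32\cdot2^{k-m}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:rm} and then Theorem~\ref{thm:KT} with $t=k$. The value $\mu=1$ corresponds to MNBC functions.
\end{proof}

For quadratic functions with $k\geq m+3$, the last statement was proved in~\cite{BGKV25} with the constant $\frac{11}{8}$ in place of $\frac32$.

\section{Combining Periods and Reed--Muller Codewords}\label{s:combine}

Most of the functions in Theorem~\ref{thm:KT} are supported on a hyperplane. For a Sidon set, this is what Theorem~\ref{thm:sidon} forbids.

\begin{theorem}\label{thm:sidonE}
Let $m\geq2$, and let $D\subseteq\F_2^t$ be a Sidon set with $|D|=4^m$. Then
\[
|E(D)|\geq2^{t-m+1}-2^{t-2m+1}.
\]
\end{theorem}
\begin{proof}
We first show that $E(D)$ lies in no affine hyperplane. Since $0\in E(D)$, such a hyperplane would have the form $\{u\colon\langle u,w\rangle=0\}$ with $w\neq0$. For every $u$ with $\langle u,w\rangle=1$, the value $\widehat D(u)$ would then be an odd multiple of $2^m$, so that $\widehat D(u)^2\geq|D|$. By Lemma~\ref{lem:period}, $w$ would be a period of $r_D$. This contradicts Theorem~\ref{thm:sidon}, as $|D|\geq16$.

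We may assume that $|E(D)|<2^{t-m+1}$. By Proposition~\ref{prop:E}, the indicator function of $E(D)$ then has one of the forms in Theorem~\ref{thm:KT}. By the first paragraph, this form is not a multiple of $z_1$. In case (i), this forces $\mu=m$. In case (ii), it forces $m=2$ and $\mu\geq2$. So $\mu\geq m$ in both cases, and the weight formula in Theorem~\ref{thm:KT} gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq4$ be even and let $F\colon\F_2^n\to\F_2^n$ be an APN function.
\begin{enumerate}[(i)]
\item There are at most $2^n(2^n-2^{n/2+1}+2)$ pairs $(b,a)$ with $|W_F(b,a)|=2^{n/2}$.
\item $F$ has at most $2^n-2^{n/2+1}+2$ bent components.
\item If equality holds in (ii), then $S_F$ is the symmetric difference of two affine subspaces of dimension $n/2$ that meet in exactly one point.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $m=n/2$. Theorem~\ref{thm:sidonE} with $D=\G_F$ and $t=4m$ gives $|E(\G_F)|\geq2^n(2^{m+1}-2)$. If $|W_F(b,a)|=2^m$, then $(a,b)\notin E(\G_F)$, which proves (i). Each bent component accounts for $2^n$ such pairs, so (ii) follows.

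If equality holds in (ii), then $|S_F|=2^{m+1}-2$. By Theorem~\ref{thm:rm}, we can apply Theorem~\ref{thm:KT} with $t=2m$ to the indicator function of $S_F$, and the weight formula gives $\mu=m$. For this value of $\mu$, case (ii) of Theorem~\ref{thm:KT} is possible only if $m=2$. In either case, the normal form is $z_1\cdots z_m+z_{m+1}\cdots z_{2m}$, whose support is as described in (iii).
\end{proof}

\begin{remark}
The number of bent components is not invariant under CCZ-equivalence. For instance, the APN permutation of $\F_2^6$ from~\cite{BDMW10} has no bent component, but it is CCZ-equivalent to a quadratic function with $42$ of them. In contrast, the multiset of absolute Walsh values is a CCZ-invariant, so the quantity bounded in Theorem~\ref{thm:main}(i) depends only on the CCZ-class of $F$.
\end{remark}

\subsection{The cases of small dimensions}

The following table lists upper bounds on the number of bent components of an APN function.
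\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
 & $n=4$ & $n=6$ & $n=8$ & $n=10$\\ \hline
All APN functions, Theorem~\ref{thm:mnbc} & $12$ & $56$ & $240$ & $992$\\
Plateaued APN functions,~\cite{KP24,BGKV25} & $10$ & $50$ & $234$ & $978$\\
All APN functions, Theorem~\ref{thm:main} & $10$ & $50$ & $226$ & $962$
\end{tabular}
\end{center}

For $n=4$, the function $x^3$ on $\F_{16}$ has $10$ bent components, namely $\mathrm{Tr}(bx^3)$ for the non-cubes $b$. So parts (i) and (ii) of Theorem~\ref{thm:main} are sharp in this dimension. For $n=6$ and $n=8$, there are quadratic APN functions with $46$ and $190$ bent components, respectively; see~\cite{BGKV25} and the references given there.

\section{Open Problems}\label{s:open}

We have shown that for $n\geq3$, an APN function is never an MNBC function and its function $\gamma_F$ has no nonzero linear structure. Two quantitative questions remain.

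First, we do not know whether the bound in Theorem~\ref{thm:main}(ii) is attained beyond dimension $4$. Part (iii) of that theorem describes $S_F$ for any function that attains it.

\begin{openproblem}
Is there an APN function with exactly $2^n-2^{n/2+1}+2$ bent components for some even $n\geq6$? More generally, how fast does the smallest possible size of $S_F$ grow when $F$ ranges over all APN functions on $\F_2^n$?
\end{openproblem}

Second, Corollary~\ref{cor:notmnbc} shows that an MNBC function on $\F_2^n$ with $n\geq4$ has differential uniformity at least $4$. The proof is a parity argument and gives no larger bound.

\begin{openproblem}
Determine the smallest differential uniformity of an MNBC function $F\colon\F_2^n\to\F_2^n$.
\end{openproblem}

\end{document}
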